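\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\T}{[0,T]}
\newcommand{\dd}{{\rm d}}
\newcommand{\sgn}{{\rm sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\journal{}
\begin{document}
\begin{frontmatter}

\title{A short proof of the existence of unbounded solutions to scalar BSDEs with sub-quadratic generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan and Hu proved that a scalar backward stochastic differential equation (BSDE) with a continuous generator growing like $|z|^\alpha$, $\alpha\in(1,2)$, is solvable when its data are $\exp(\mu L^{2/\alpha^*})$-integrable for some $\mu$ above an explicit threshold. We derive this theorem, with its estimate on both components of the solution, directly from the theory of Lipschitz BSDEs. One application of H\"older's inequality replaces the localization procedure and the monotone stability theorem for quadratic BSDEs, and maximal solutions are not needed. Changing one step gives the extension to generators of general growth in $y$. Finally, an example shows that the threshold cannot be lowered.
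\end{abstract}

\begin{keyword}
Backward stochastic differential equation \sep Existence \sep Sub-quadratic growth \sep $\exp(\mu L^{2/\alpha^*})$-integrability \sep Lipschitz approximation.
\MSC[2020] 60H10
\end{keyword}

\end{frontmatter}

\section{Notations and introduction}
\label{sec:1}

Throughout, $T>0$ is a finite horizon, $B$ is a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\F,\PP)$, and $(\F_t)_{t\in\T}$ is its augmented filtration. We write $\E_t$ for $\E[\,\cdot\,|\F_t]$ and take continuous versions of all martingales. A process is of class (D) when its values at $\T$-valued stopping times form a uniformly integrable family. The norm of $L^p(\dd\PP\times\dd t)$ is denoted by $\|\cdot\|_p$, and ``a.e.'' refers to $\dd\PP\times\dd t$. The Hilbert space of progressively measurable $\R^d$-valued processes $Z$ with $\|Z\|_2<+\infty$ is called $\mcal^2$. We put $\sgn(x):={\bf 1}_{x>0}-{\bf 1}_{x\leq0}$.

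The constants $\alpha\in(1,2)$, $\beta\geq0$ and $\gamma>0$ are fixed, and
$$
\alpha^*:=\frac{\alpha}{\alpha-1},\qquad q:=\frac{2}{\alpha^*}\in(0,1),\qquad r:=\frac{\alpha}{2-\alpha}=\frac1{1-q}.
$$
In particular, $rq=r-1$.

We are concerned with the equation
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\,\dd s-\int_t^T Z_s\cdot\dd B_s,\qquad t\in\T,
\end{equation}
referred to as BSDE$(\xi,g)$. The terminal condition $\xi$ is real-valued and $\F_T$-measurable. The generator $g(\omega,t,y,z)$ is real-valued, progressively measurable in $(\omega,t)$ and continuous in $(y,z)\in\R\times\R^d$. A solution is a progressively measurable pair $(Y,Z)$ satisfying \eqref{eq:bsde} such that, almost surely, $Y$ is continuous and $|Z_t|^2+|g(t,Y_t,Z_t)|$ is integrable on $\T$.

The integrability required of $\xi$ depends on the growth of $g$ in $z$. Under linear growth, square integrability suffices. This is due to Pardoux and Peng \cite{PP} for Lipschitz generators and to Lepeltier and San Mart\'in \cite{LS} for continuous ones; a weaker condition was found by Hu and Tang \cite{HT}. Under quadratic growth, Kobylanski \cite{K} treated bounded data by a monotone stability theorem, and Briand and Hu \cite{BH} reached data with an exponential moment by a localization procedure. For the intermediate growth $|z|^\alpha$, Fan and Hu \cite[Theorem 3.1]{FH} proved existence under $\exp(\mu L^q)$-integrability, with $\mu$ above an explicit threshold. This is the theorem that we reprove. The uniqueness and stability results of \cite{FH}, which require further assumptions, are not discussed here.

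The proof in \cite{FH} bounds the maximal solutions of a doubly indexed family of truncated equations by means of a test function, and then invokes the localization procedure. That procedure stops the equations, applies quadratic monotone stability in each index on each stochastic interval, and pastes the local solutions together. It is written out by Fan, Hu and Tang \cite[Theorem 2.2]{FHT}, and it is also the route taken in the extensions by Gu, Wang and Fan \cite{GWF} and by Ji and Fan \cite{JF}. The domination method of Bahlali \cite{Ba} is an alternative, which rests on an existence theorem for quadratic BSDEs with two reflecting barriers.

We show that the theorem needs no quadratic theory. The test function bounds the approximating $Z$'s in $\mcal^2$ on the whole of $\T$. Because $\alpha<2$, this bound is enough to run the elementary Cauchy estimate that \cite{LS} uses under linear growth. The resulting proof introduces no stopping times and passes to the limit in the equation only once. Besides standard stochastic calculus, it uses only the following case of the Lipschitz theory; see \cite{PP} and \cite[Theorems 2.1 and 2.2]{EPQ}.

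\begin{itemize}
\item[(L)] If $\xi$ and $g$ are bounded and $g$ is Lipschitz in $(y,z)$ uniformly in $(\omega,t)$, then BSDE$(\xi,g)$ has a unique solution with $Y$ bounded and $Z\in\mcal^2$. If $(\xi',g')$ is another such pair with $\xi\leq\xi'$ and $g\leq g'$, then almost surely $Y_t\leq Y'_t$ for all $t\in\T$.
\end{itemize}

The ingredients have the following origins. The test function and the differential equation for its coefficient are those of \cite{FH}, and we only shorten their verification. Normalizing the $|z|^2$ term by a large shift is done in \cite{GWF}. Approximation by inf-convolution comes from \cite{LS}, and a two-index form of it serves in \cite[Section 7]{FH} to study a PDE. Growth of order less than two in $z$ has also been used to control the integrability of locally monotone generators, for instance in \cite{BEH}. Our contribution is the observation that these ingredients alone prove the theorem.

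Section \ref{sec:2} explains the idea and verifies the test function. Section \ref{sec:3} states and proves the theorem. The last two sections are complements: Section \ref{sec:4} treats general growth in $y$, and Section \ref{sec:5} shows that the threshold is optimal.

\section{The whole idea}
\label{sec:2}

Let $(Y^j,Z^j)$ solve approximating equations. When It\^o's formula for $|Y^i-Y^j|^2$ is used to estimate $\|Z^i-Z^j\|_2^2$, the only delicate term is
\begin{equation}\label{eq:holder}
\E\int_0^T|Y^i_t-Y^j_t|\,|Z^j_t|^\alpha\,\dd t\leq\|Y^i-Y^j\|_{\frac2{2-\alpha}}\,\|Z^j\|_2^\alpha .
\end{equation}
For $\alpha=2$ the first factor would be a supremum norm, which pointwise convergence does not control. For $\alpha<2$ dominated convergence applies. It therefore suffices to bound $Z^j$ in $\mcal^2$ and to dominate $Y^j$ by a random variable with moments of all orders. One test function does both.

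We start from Young's inequality in the form
\begin{equation}\label{eq:young}
\gamma|z|^\alpha\leq\frac\lambda2|z|^2+c\lambda^{-r}\quad\text{for all }\lambda>0,\qquad c:=\frac{(\alpha\gamma)^{r+1}}{2r}.
\end{equation}
For $\eps\geq0$ and $t\in\T$, let
\begin{equation}\label{eq:mu}
\mu_\eps(t):=\left(\eps^r e^{rq\beta t}+(1+\eps)K\int_0^t e^{rq\beta s}\,\dd s\right)^{1/r},\qquad K:=rc\,q^{1-r}.
\end{equation}
Fix $\eps>0$. Then $\mu_\eps\geq\eps$ and $(\mu_\eps^r)'=rq\beta\mu_\eps^r+(1+\eps)K$, that is, $\mu_\eps'=q\beta\mu_\eps+(1+\eps)c\,(q\mu_\eps)^{1-r}$. Since $(q-1)(1-r)=q$, the function $u(t,x):=\mu_\eps(t)x^q$, $x>0$, satisfies
$$
u_t=\beta xu_x+(1+\eps)c\,u_x^{1-r}.
$$
Put $\theta:=(1+\eps)^{-1/r}<1$. Taking $\lambda=\theta u_x$ in \eqref{eq:young} and multiplying by $u_x$, we obtain
$$
u_x(\beta x+\gamma|z|^\alpha)\leq u_t+\frac\theta2u_x^2|z|^2 .
$$
Hence $\varphi:=e^u$ satisfies
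\begin{align*}
\varphi_t-\varphi_x(\beta x+\gamma|z|^\alpha)+\frac12\varphi_{xx}|z|^2
&\geq e^u\big((1-\theta)u_x^2+u_{xx}\big)\frac{|z|^2}2\\
&=\frac{que^u}{x^2}\big((1-\theta)qu+q-1\big)\frac{|z|^2}2 .
\end{align*}
As $u\geq\eps x^q$, the last coefficient of $|z|^2/2$ is at least $1$ once $x$ exceeds a constant depending only on $(\alpha,\eps)$. This proves the following statement.

\begin{pro}\label{pro:test}
For every $\eps>0$ there is $k=k(\alpha,\eps)>0$ such that $\varphi(t,x):=\exp(\mu_\eps(t)x^q)$ satisfies
$$
\varphi_t-\varphi_x(\beta x+\gamma|z|^\alpha)+\frac12\varphi_{xx}|z|^2\geq\frac12|z|^2,\qquad (t,x,z)\in\T\times[k,+\infty)\times\R^d .
$$
\end{pro}

\section{Existence of the solution}
\label{sec:3}

Let $f$ be a nonnegative progressively measurable process. The growth assumption is
\begin{itemize}
\item[(H1)] a.e., $|g(t,y,z)|\leq f_t+\beta|y|+\gamma|z|^\alpha$ for all $(y,z)\in\R\times\R^d$.
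\end{itemize}
We set
$$
\psi(x,\mu):=\exp(\mu x^q),\qquad \eta:=|\xi|+\int_0^Tf_t\,\dd t,\qquad
\mu^0:=\mu_0(T)=\left(K\int_0^Te^{rq\beta s}\,\dd s\right)^{1/r}.
$$
As $\eps$ runs through $[0,+\infty)$, the number $\mu_\eps(T)$ increases strictly and continuously from $\mu^0$ to $+\infty$.

\begin{thm}\label{thm:main}
Let $g$ satisfy (H1), and suppose that $\E[\psi(\eta,\mu)]<+\infty$ for some $\mu>\mu^0$. Define $\eps>0$ by $\mu_\eps(T)=\mu$, and put $C:=\exp(\mu k^q)$, with $k=k(\alpha,\eps)$ as in Proposition \ref{pro:test}. Then BSDE$(\xi,g)$ has a solution $(Y,Z)$ such that, almost surely,
\begin{equation}\label{eq:est}
\psi(|Y_t|,\mu_\eps(t))+\frac12\,\E_t\int_t^T|Z_s|^2\,\dd s\leq C\,\E_t[\psi(\eta,\mu)],\qquad t\in\T.
\end{equation}
In particular, $(\psi(|Y_t|,\mu_\eps(t)))_{t\in\T}$ is of class (D) and $Z\in\mcal^2$.
\end{thm}

\begin{rmk}\label{rmk:const}
With $f_t=|g(t,0,0)|$, this is Theorem 3.1 of \cite{FH}, parts (i) and (ii) together, with $\delta_{\alpha,\eps}=1$. In the notation of that paper, $K=\tilde c_{\alpha,\gamma}$, and $\mu_\eps$ is $\tilde\mu_{\alpha,\gamma,\eps}$ if $\beta=0$ and $\bar\mu_{\alpha,\beta,\gamma,\eps}$ if $\beta>0$, where $\bar c_{\alpha,\beta,\gamma}=K/(rq\beta)$.

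The last constant is misprinted in formula (2.17) of the arXiv text. Its denominator contains $4\alpha\beta$, whereas the computation preceding that formula gives $4(\alpha-1)\beta$, which is the value used here. The printed value would put the threshold below $\mu^0$, where the statement is false by Proposition \ref{pro:sharp}.
\end{rmk}

We first check the estimate for bounded solutions.

\begin{pro}\label{pro:apriori}
Let $\mu$, $\eps$ and $C$ be as in Theorem \ref{thm:main}. Suppose that $f$ is bounded and that, a.e.,
\begin{equation}\label{eq:sign}
\sgn(y)g(t,y,z)\leq f_t+\beta|y|+\gamma|z|^\alpha\quad\text{for all }(y,z)\in\R\times\R^d.
\end{equation}
Then every solution of BSDE$(\xi,g)$ with $Y$ bounded and $Z\in\mcal^2$ satisfies \eqref{eq:est}.
\end{pro}

\begin{proof}
Let $X_t:=k+|Y_t|+\int_0^tf_s\,\dd s$. Tanaka's formula and \eqref{eq:sign} give
$$
\dd X_t\geq-(\beta X_t+\gamma|Z_t|^\alpha)\,\dd t+\sgn(Y_t)Z_t\cdot\dd B_t,
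$$
in the sense that the two sides differ by the differential of a nondecreasing process. Since $\varphi_x>0$, It\^o's formula and Proposition \ref{pro:test} yield
$$
\dd\varphi(t,X_t)\geq\frac12|Z_t|^2\,\dd t+\varphi_x(t,X_t)\,\sgn(Y_t)Z_t\cdot\dd B_t .
$$
The stochastic integral is a martingale because $\varphi_x(t,X_t)$ is bounded. Integrate over $[t,T]$ and apply $\E_t$. The result follows from $\varphi(t,X_t)\geq\psi(|Y_t|,\mu_\eps(t))$ and $\varphi(T,X_T)=\exp(\mu(k+\eta)^q)\leq C\psi(\eta,\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Step 1. Lipschitz approximation.} For a continuous function $v\geq0$ of $w=(y,z)$ and an integer $n\geq1$, let
$$
v_n(w):=n\wedge\inf_{w'\in\Q^{1+d}}\{v(w')+n|w-w'|\}.
$$
The functions $v_n$ are nonnegative and $n$-Lipschitz. They increase to $v$, and do so locally uniformly by Dini's theorem. Set
$$
\xi^{n,p}:=\xi^+\wedge n-\xi^-\wedge p,\qquad g^{n,p}:=(g^+)_n-(g^-)_p .
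$$
By (L), BSDE$(\xi^{n,p},g^{n,p})$ has a solution with $Y^{n,p}$ bounded and $Z^{n,p}\in\mcal^2$, and $Y^{n,p}$ is nondecreasing in $n$ and nonincreasing in $p$.

At each point, $g^{n,p}$ lies between $0$ and $g$, and $|g^{n,p}|\leq n\vee p$. So $g^{n,p}$ satisfies \eqref{eq:sign} with $f\wedge(n\vee p)$ in place of $f$, and Proposition \ref{pro:apriori} gives
\begin{equation}\label{eq:unif}
\psi(|Y^{n,p}_t|,\mu_\eps(t))+\frac12\,\E_t\int_t^T|Z^{n,p}_s|^2\,\dd s\leq M_t:=C\,\E_t[\psi(\eta,\mu)],\qquad t\in\T.
\end{equation}
In particular,
$$
\|Z^{n,p}\|_2^2\leq2\,\E[M_T]\qquad\text{and}\qquad|Y^{n,p}_t|\leq D_t:=(\eps^{-1}\ln M_t)^{1/q}.
$$
The random variable $D^*:=\sup_tD_t$ has moments of all orders, since Doob's inequality gives $\PP(D^*\geq x)\leq\E[M_T]\exp(-\eps x^q)$.

Let $Y^{\infty,p}:=\sup_nY^{n,p}$ and $Y:=\inf_pY^{\infty,p}$. For each $j\geq1$, dominated convergence provides $n_j\geq j$ with $\|Y^{n_j,j}-Y^{\infty,j}\|_1\leq2^{-j}$. We abbreviate the double index $(n_j,j)$ to $j$. Then $Y^j\to Y$ a.e., $\xi^j\to\xi$ in $L^2$, and $g^j\to g$ locally uniformly in $(y,z)$.

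\medskip
{\bf Step 2. Convergence of $Z^j$.} By (H1), $|g^j(t,Y^j_t,Z^j_t)|\leq f_t+\beta D^*+\gamma|Z^j_t|^\alpha$. It\^o's formula for $|Y^i-Y^j|^2$ and H\"older's inequality \eqref{eq:holder} therefore give
\begin{align*}
\|Z^i-Z^j\|_2^2\leq{}&\E|\xi^i-\xi^j|^2+4\,\E\int_0^T|Y^i_t-Y^j_t|\,(f_t+\beta D^*)\,\dd t\\
&+2\gamma\,\|Y^i-Y^j\|_{\frac2{2-\alpha}}\big(\|Z^i\|_2^\alpha+\|Z^j\|_2^\alpha\big).
\end{align*}
Here $\|Z^j\|_2$ is bounded, $|Y^i-Y^j|\leq2D^*$, and both $D^*$ and $\int_0^Tf_t\,\dd t$ have moments of all orders. By dominated convergence, the right side tends to $0$ as $i,j\to\infty$. Hence $Z^j$ has a limit $Z$ in $\mcal^2$, and in particular
\begin{equation}\label{eq:prob}
\int_0^T|Z^j_t-Z_t|^2\,\dd t\longrightarrow0\quad\text{in probability}.
\end{equation}

\medskip
{\bf Step 3. Passage to the limit.} By \eqref{eq:prob}, after passing to a subsequence we may assume that $\sum_j\int_0^T|Z^j_t-Z_t|^2\,\dd t<+\infty$ almost surely. Then $Z^j\to Z$ a.e., and $\sup_j|Z^j_t|^2$ is almost surely integrable in $t$. In view of $|g^j|\leq|g|$ and $|Y^j|\leq D^*$, dominated convergence shows that
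$$
\int_0^T|g^j(t,Y^j_t,Z^j_t)-g(t,Y_t,Z_t)|\,\dd t\longrightarrow0\quad\text{almost surely}.
$$
The stochastic integrals converge uniformly in probability by \eqref{eq:prob}. Thus $Y^j$ converges uniformly in probability to
$$
\xi+\int_t^Tg(s,Y_s,Z_s)\,\dd s-\int_t^TZ_s\cdot\dd B_s,\qquad t\in\T.
$$
This process is therefore continuous, adapted and a.e.\ equal to $Y$. Taking it as our $Y$, we obtain a solution of BSDE$(\xi,g)$. Conditional Fatou's lemma in \eqref{eq:unif}, along an almost surely convergent subsequence, gives \eqref{eq:est} for each $t$. By continuity it holds for all $t$ simultaneously. The class (D) property follows because $M$ is a uniformly integrable martingale.
\end{proof}

\section{An extension to the existence theorem}
\label{sec:4}

Remark 3.5 of \cite{FH} relaxes (H1) to the following one-sided assumption.
\begin{itemize}
\item[(H1$''$)] Inequality \eqref{eq:sign} holds, and there are a constant $\ell>0$ and a nondecreasing function $h:[0,+\infty)\to[0,+\infty)$ such that, a.e., $|g(t,y,z)|\leq f_t+h(|y|)+\ell|z|^2$ for all $(y,z)$.
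\end{itemize}
Such a generator may be truly quadratic, so Step 2 has to be changed. We borrow from \cite{K} an exponential substitute for the square and the use of a weak limit, and we stop as in \cite{BH}. Two things keep the argument short. The weak limit is taken on all of $\T$, so nothing has to be pasted. Moreover, the error term can be made bilinear in $(Z^i,Z^j)$, so it passes directly to weak limits.

\begin{thm}\label{thm:ext}
Theorem \ref{thm:main} remains true with (H1$''$) in place of (H1).
\end{thm}

\begin{proof}
Steps 1 and 3 apply without change, so it suffices to prove \eqref{eq:prob} along a subsequence. For each integer $R$ larger than the constant $D_0$, let $\tau_R:=T\wedge\inf\{t:D_t\geq R\}$. In Step 1, take $n_j$ so large that also $\E|Y^{n_j,j}_{\tau_R}-Y^{\infty,j}_{\tau_R}|\leq2^{-j}$ for all such $R\leq j$. Then $Y^j_{\tau_R}\to Y_{\tau_R}$ almost surely for every $R$. After passing to a subsequence, $Z^j$ converges weakly in $\mcal^2$ to some $Z$.

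Fix $R$ and write $\tau=\tau_R$. On $[0,\tau]$ we have $|Y^j|\leq R$. Since $|Z^i|^2+|Z^j|^2=|Z^i-Z^j|^2+2Z^i\cdot Z^j$, it follows that on this interval
$$
|g^i(t,Y^i_t,Z^i_t)-g^j(t,Y^j_t,Z^j_t)|\leq\ell|Z^i_t-Z^j_t|^2+2\big(f_t+h(R)+\ell Z^i_t\cdot Z^j_t\big).
$$
The nonnegative $C^2$ function $\rho(x):=(e^{2\ell|x|}-1-2\ell|x|)/(2\ell^2)$ satisfies $\rho(0)=\rho'(0)=0$ and $\frac12\rho''-\ell|\rho'|=1$. Applying It\^o's formula to $\rho(Y^i-Y^j)$, we get
$$
\E\int_0^\tau|Z^i_t-Z^j_t|^2\,\dd t\leq\E\rho(Y^i_\tau-Y^j_\tau)+2\,\E\int_0^\tau|\rho'(Y^i_t-Y^j_t)|\big(f_t+h(R)+\ell Z^i_t\cdot Z^j_t\big)\,\dd t .
$$

First let $i\to\infty$. The process ${\bf 1}_{[0,\tau]}|\rho'(Y^i-Y^j)|Z^j$ converges strongly in $\mcal^2$ by dominated convergence, and $Z^i$ converges weakly, so their scalar product converges. The other terms on the right converge by domination, and the left side is weakly lower semicontinuous. Hence the inequality holds with $(Y,Z)$ in place of $(Y^i,Z^i)$.

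Now let $j\to\infty$. The process ${\bf 1}_{[0,\tau]}|\rho'(Y-Y^j)|Z$ tends to $0$ in $\mcal^2$ and $\|Z^j\|_2$ is bounded, so the bilinear term tends to $0$. The other terms on the right do so by domination. Thus $\E\int_0^{\tau_R}|Z_t-Z^j_t|^2\,\dd t\to0$ for every $R$. Since $\PP(\tau_R<T)\leq\PP(D^*\geq R)\to0$ as $R\to\infty$, we obtain \eqref{eq:prob}.
\end{proof}

\section{Optimality of the threshold}
\label{sec:5}

Remark 3.2 of \cite{FH} suggests, without proof, that the integrability condition is the weakest reasonable one. The following example shows that $\mu^0$ cannot be replaced by a smaller number, which also justifies the correction made in Remark \ref{rmk:const}. A counterpart under linear growth is given in \cite{HT}. We make no claim about the case $\mu=\mu^0$.

\begin{pro}\label{pro:sharp}
Let $g(t,y,z):=\beta|y|+\gamma|z|^\alpha$ and $0<\mu<\mu^0$. There is a terminal condition $\xi\geq0$ with $\E[\psi(\xi,\mu)]<+\infty$ such that BSDE$(\xi,g)$ has no solution with $Y$ of class (D).
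\end{pro}

\begin{proof}
With $\kappa:=(\alpha\gamma)^{1-\alpha^*}/\alpha^*$, Young's inequality reads $v\cdot z-\gamma|z|^\alpha\leq\kappa|v|^{\alpha^*}$ for $v,z\in\R^d$. Fix a unit vector ${\bf e}\in\R^d$ and put
$$
b_t:=e^{-rq\beta t/2}\,{\bf e},\qquad \sigma:=\int_0^T|b_t|^2\,\dd t,\qquad N:=\int_0^Tb_t\cdot\dd B_t,\qquad a_0:=\kappa e^{-\beta T}\sigma^{1-\alpha^*}.
$$
Since $rq=2/(\alpha^*-2)$, we have $e^{\beta t}|b_t|^{\alpha^*}=|b_t|^2$. Moreover,
$$
\mu^0=K^{1/r}e^{q\beta T}\sigma^{1-q}\qquad\text{and}\qquad K^{1/r}=2^{q-1}q^{-q}(\alpha\gamma)^{2-q}=\frac1{2\kappa^q},
$$
whence $2\sigma\mu^0a_0^q=1$. Choose $a>a_0$ with $2\sigma\mu a^q<1$, and let $\xi:=a|N|^{\alpha^*}$. Then $\psi(\xi,\mu)=\exp(\mu a^qN^2)$ is integrable, because $N$ is centered Gaussian with variance $\sigma$.

Suppose that $(Y,Z)$ is a solution with $Y$ of class (D). As $g\geq0$, the process $Y$ is a supermartingale, so $Y_t\geq\E_t[\xi]\geq0$. Let $\PP_n$ be the equivalent probability, given by Girsanov's theorem, under which $B_t-n\int_0^tb_s\,\dd s$ is a Brownian motion. Under $\PP_n$, the drift of $e^{\beta t}Y_t$ is
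$$
e^{\beta t}\big(nb_t\cdot Z_t-\gamma|Z_t|^\alpha\big)\leq\kappa n^{\alpha^*}|b_t|^2 .
$$
So $e^{\beta t}Y_t-\kappa n^{\alpha^*}\int_0^t|b_s|^2\,\dd s$ is a local $\PP_n$-supermartingale bounded from below, and hence a supermartingale. Since $N$ has mean $n\sigma$ under $\PP_n$, Jensen's inequality gives
$$
Y_0\geq e^{\beta T}\,\E^{\PP_n}[\xi]-\kappa n^{\alpha^*}\sigma\geq e^{\beta T}(a-a_0)(n\sigma)^{\alpha^*}.
$$
Letting $n\to\infty$ contradicts the finiteness of $Y_0$.
\end{proof}

\end{document}
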